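\documentclass[10pt,aps,prd,nofootinbib,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Vo}{\mathcal{V}}

\begin{document}

\title{Critical scaling of the energy memory effect in polynomial pp-wave spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The relative kinetic energy left in test particles by a pp-wave pulse $Af(u)\,\re\zeta^{m}$, $m\geq3$, was recently fitted by a quartic polynomial in the amplitude $A$. Here its amplitude dependence is studied analytically and beyond perturbation theory, for a class of pulses that includes the Gaussian. The quartic law is shown to be the beginning of a power series, which converges for an entire ring of particles up to a finite amplitude $A_c$, the threshold for escape to infinity in finite proper time. The fitted coefficients are obtained in closed form, and the quartic one is found to grow as $m^{8}$. Near the threshold, the invariant relative energy diverges as $(A_c-A)^{-2/(\sqrt{m-1}-1)}$, times an explicit logarithmic factor. The exponent is independent of the pulse shape and holds for an open set of initial positions and velocities. It is further shown that the energy memory of tangential neighbors vanishes at infinitely many amplitudes, which approach $A_c$ geometrically with ratio $\exp[-\pi(1-1/\sqrt{m-1})]$. For Gaussian pulses and large $m$, the series for the fastest particle is found to all orders, and $A_c\sim4/(em^{2})$.
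\end{abstract}

\maketitle

\section{Introduction}

Exact solutions of General Relativity allow one to ask how far a weak-field description of gravitational radiation can be trusted. The memory effect is well suited to this question, because it compares two states of free motion and can be defined for a wave of any strength.

In other areas of physics, a low-order response law often ends at a threshold with laws of its own. The magnetization of a ferromagnet has a regular expansion at high temperature, but near the Curie point its susceptibility follows a power law that ignores most microscopic details. In gravitational collapse, the mass of a black hole formed just above threshold scales with a universal exponent~\cite{choptuik}, which is fixed by the single unstable mode of a critical solution~\cite{koike}. We shall see that the energy memory of test particles has a threshold of this kind.

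Gravitational memory was first described as a lasting displacement of free masses~\cite{zeldovich}, to which the radiation itself adds a nonlinear contribution~\cite{christodoulou}. In exact plane waves the masses generally acquire a relative velocity~\cite{zhang2017}, and hence a change of kinetic energy~\cite{maluf}. Corrections of higher order in the amplitude were computed in Ref.~\cite{flanagan}. At special amplitudes the velocity disappears and only a displacement remains~\cite{zhang2024,achour,zhao2026}. The transverse geodesic equations of a plane wave are linear, so for a rapidly decaying pulse the final velocity is finite at every amplitude.

Plane waves are the case $m=2$ of the vacuum pp-waves
\begin{align}
ds^{2}&=H\,du^{2}+dx^{2}+dy^{2}-2\,du\,dv\,,\label{metric}\\
H&=A f(u)\,\re\zeta^{m}\,,\qquad\zeta=x+iy\,.\label{profile}
\end{align}
For $m\geq3$ the geodesic equations are nonlinear. Podolsk\'y and Vesel\'y showed that the motion is chaotic when $f$ is constant, and that particles reach infinity in finite proper time along $m$ channels, oscillating ever faster about the channel axis~\cite{podolsky1998}. They also described how the chaos fades in short pulses~\cite{podolsky1999}. The escape basins were studied further in Ref.~\cite{rossetto}. The incompleteness of such spacetimes is an instance of a general theorem on polynomial profiles~\cite{flores}.

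The memory of these higher modes was investigated by Carneiro, de Carvalho, Lobo and Cabral~\cite{carneiro}. From numerical integrations with Gaussian pulses they obtained
\begin{equation}\label{fit}
\Delta K_{\rm rel}\approx aA^{4}+bA^{3}+cA^{2}
\end{equation}
for the relative kinetic energy of two particles, with coefficients sensitive to $m$. They explained the form of Eq.~\eqref{fit} by order counting, and related its first term in $A$ to the integrated tidal field. A later paper derived the floral deformation of a particle ring to first order in $A$~\cite{floral}. These works leave open the exact coefficients, the range of the expansion, and what happens when it fails.

In this paper, we answer the three questions. We prove that the expansion converges up to a critical amplitude $A_c$, and we compute $a$, $b$ and $c$. Our main results, Theorems~\ref{thm:critical} and~\ref{thm:cascade}, concern the approach to $A_c$, which no truncation of the series can describe. There the energy diverges with the exponent $2/(\sqrt{m-1}-1)$, while the memory of tangential neighbors vanishes along an asymptotically geometric sequence of amplitudes.

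Some of the ingredients are classical. Motion along a channel obeys an Emden--Fowler equation, whose positive solutions are known to be asymptotically linear, rapidly growing, or singular at a finite time~\cite{taliaferro,kiguradze,mizukami}. The idea of reading a critical exponent from one unstable mode is that of Ref.~\cite{koike}. To our knowledge, the resulting laws for the memory have not been obtained before.

The article is organized as follows. Section~\ref{sec2} defines the observables and establishes the properties of the geodesics that we need. Section~\ref{sec3} treats the amplitude series, its coefficients and the limit of large $m$. Section~\ref{sec4} states the critical laws and then derives them. Section~\ref{conc} contains the conclusions. Units are such that the speed of light and Newton's constant equal one, and the signature is $(-,+,+,+)$.

\section{Memory effect for polynomial modes}\label{sec2}

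In this section we reduce the energy memory to a scattering problem in the transverse plane, and identify the trajectory responsible for the threshold. Throughout, $m\geq3$.

\subsection{Geodesics and relative energy}

Along a timelike geodesic, the derivative $\kappa$ of $u$ with respect to proper time is constant. We take $\kappa=1/\sqrt2$, the value for a particle initially at rest, and write a dot for $d/du$. The transverse equations $\ddot x^{i}=\frac12\partial_iH$ become
\begin{equation}\label{geo}
\ddot\zeta=\lambda f(u)\,\bar\zeta^{\,n},\qquad n=m-1,\qquad\lambda=\frac{mA}{2}\,.
\end{equation}
We set the ring radius $R$ and the pulse width $\Lambda$ to one. They are restored by replacing $A$ with $A\Lambda^{2}R^{m-2}$ and multiplying $\dot\zeta$ by $R/\Lambda$. A rotation by $\pi/m$ reverses the sign of $A$, so we assume $A>0$.

A particle is specified by its incoming line, $\zeta=\zeta_0+w_0u+o(1)$ as $u\to-\infty$. We call its trajectory \emph{regular} if it exists for all $u$ and grows at most linearly. For the pulses considered below it then has an outgoing slope
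\begin{equation}
w=\dot\zeta(+\infty)\,.
\end{equation}

In the flat regions, normalization of the four-velocity gives $2\dot v=|\dot\zeta|^{2}+\kappa^{-2}$. The relative Lorentz factor of two particles is therefore
\[
-g_{\mu\nu}U_1^{\mu}U_2^{\nu}=1+\frac{\kappa^{2}}{2}\,|\dot\zeta_1-\dot\zeta_2|^{2}.
\]
The final kinetic energy per unit mass of one particle, in the rest frame of the other, is then exactly
\begin{equation}\label{energy}
\En=\tfrac14\,|w_1-w_2|^{2}.
\end{equation}
This includes the longitudinal motion. For initially comoving particles it is the energy memory itself.

Reference~\cite{carneiro} uses instead the Newtonian expression
\begin{align}
K_{\rm rel}&=\tfrac12\,|\bm V(w_1)-\bm V(w_2)|^{2},\label{Krel}\\
\bm V(w)&=\frac{(2\sqrt2\,\re w,\;2\sqrt2\,\im w,\;|w|^{2})}{|w|^{2}+4}\,,\nonumber
\end{align}
built from coordinate velocities. It agrees with $\En$ at low speeds. We use $K_{\rm rel}$ for comparison with Eq.~\eqref{fit}, and the invariant $\En$ when speeds are relativistic.

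\subsection{Pulse profiles and regular trajectories}

We assume throughout that $f=e^{-g}$, where
\begin{enumerate}
\item[(a)] $g\in C^{3}(\mathbb R)$ is convex and $g(\pm\infty)=+\infty$;
\item[(b)] for large $u$, the ratio $\ddot g/\dot g^{2}$ is nonincreasing and is $O(1/g)$.
\end{enumerate}
Such pulses decay at least exponentially. Examples are the Gaussian $e^{-u^{2}}$, the P\"oschl--Teller profile $\mathrm{sech}^{2}u$, and $e^{-u^{2j}}$ for any positive integer $j$. We collect three elementary facts.

\begin{lemma}\label{lem:basic}
(i) Consider $\ddot\zeta=F(u)\bar\zeta^{\,n}$ on the line or on a half-line, with $\|F\|=\int|F|(1+|u|)^{n+1}du<\infty$. Regularity persists under small changes of the initial data and of $F$ in this norm, and the outgoing line depends smoothly on both.

(ii) Let $F\geq0$, and let $\mathcal G$ be increasing and locally Lipschitz. For the integral form of $\ddot x=F\mathcal G(x)$, subsolutions stay below the solution and supersolutions stay above it.

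(iii) If $\ddot x\geq\gamma x^{n}$, with $\gamma>0$, on an interval of length $L$ that starts with $x=x_0>0$ and $\dot x\geq0$, then $\gamma x_0^{n-1}L^{2}\leq C_n$, where $C_n$ depends only on $n$.
\end{lemma}

\begin{proof}
(i) The pair $(\zeta-u\dot\zeta,\dot\zeta)$ has derivative $F\bar\zeta^{\,n}(-u,1)$. On bounded sets, this polynomial vector field and its derivatives are bounded by multiples of the integrable function $|F|(1+|u|)^{n+1}$. The usual theorems on existence and dependence on parameters therefore hold up to $u=\pm\infty$, and the regular trajectories are those for which the pair stays bounded.

(ii) Apply Gronwall's inequality to the positive part of the difference.

(iii) We have $\dot x^{2}\geq2\gamma(x^{n+1}-x_0^{n+1})/(n+1)$. Separate variables and use $\int_1^\infty(\varrho^{n+1}-1)^{-1/2}d\varrho<\infty$.
\end{proof}

\subsection{The runaway trajectory}

The $m$ points of the unit ring with $\zeta_0^{m}=1$ become the tips of the petals found in Ref.~\cite{carneiro}. We call the particles initially at rest there \emph{tip particles}. The one at $\zeta_0=1$ stays on the real axis and obeys
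\begin{equation}\label{tip}
\ddot x=\lambda f x^{n},\qquad x(-\infty)=1,\qquad\dot x(-\infty)=0\,.
\end{equation}

For large $u$, define a decay rate $\omega$, a time $s$, and a small parameter $\delta$ by
\begin{equation}
\omega=\frac{\dot g}{n-1}\,,\qquad s=\frac{g}{n-1}\,,\qquad\delta=\frac{\dot\omega}{\omega^{2}}\,.
\end{equation}
Then $ds=\omega\,du$, and $\delta\geq0$ is nonincreasing and $O(1/s)$. The limit in the next lemma is of the type familiar from Emden--Fowler theory~\cite{taliaferro,kiguradze}. We give a proof because we also need the integrability of the corrections.

\begin{lemma}\label{lem:runaway}
Let $x$ be a positive increasing solution of $\ddot x=\lambda fx^{n}$ on $[u_0,\infty)$, with $\dot x$ unbounded. Set
\begin{equation}
p=\frac{\dot x}{\omega x}\,,\qquad q=\frac{\lambda fx^{n-1}}{\omega^{2}}\,.
\end{equation}
Then $\bm d=(p-1,q-1)\to0$. Moreover $\bm d\in L^{2}(ds)$ and $d\bm d/ds\in L^{1}(ds)$ near $s=\infty$.
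\end{lemma}

\begin{proof}
In this proof a prime denotes $d/ds$. Differentiation gives
\begin{equation}\label{pq}
p'=q-p^{2}-\delta p\,,\quad q'=q\,[(n-1)(p-1)-2\delta]\,.
\end{equation}
Once $\delta\leq1/2$, the rate $\omega$ at most doubles on $[u,u+1/\omega(u)]$, so $f\geq e^{-2(n-1)}f(u)$ there. Lemma~\ref{lem:basic}(iii) then bounds $q$, and $p'\leq q-p^{2}$ bounds $p$.

The region $\mathcal T=\{p<1/4,\ q<1/16\}$ is forward invariant. Inside it $x=O(e^{s/4})$, so $fx^{n}=O(e^{-s/2})$ and $\dot x$ is bounded. Hence our solution never enters $\mathcal T$.

Any sequence of translates of $(p,q)$ to late times has a subsequence converging to a bounded solution of Eq.~\eqref{pq} with $\delta=0$, defined for all $s$ and avoiding $\mathcal T$. For this limit, $q\to0$ as $s\to\infty$ is impossible, since it would force $p\to0$. Thus $q>0$, and $r=q^{1/(n-1)}$ satisfies
\begin{equation}\label{auto}
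r''+2r'+r=r^{n}.
\end{equation}
The energy $\frac12r'^{2}+\frac12r^{2}-r^{n+1}/(n+1)$ decreases strictly along nonconstant solutions. So $r$ tends to one of the equilibria $0$ and $1$ at each end, and the future limit is $1$. This equilibrium has the larger energy, whence $r\equiv1$. All the limits are therefore $(1,1)$, which proves $\bm d\to0$.

The linearization of Eq.~\eqref{pq} at $(1,1)$ has eigenvalues $-1\pm\sqrt n$, of opposite signs. Label the components in its eigenbasis by $\pm$, and put $\bm e=\bm d'$. From Eq.~\eqref{pq} and its derivative we obtain, for large $s$ and some $c_0,C>0$,
\begin{align*}
(d_+^{2}-d_-^{2})'&\geq c_0|\bm d|^{2}-C\delta^{2},\\
(|e_+|-|e_-|)'&\geq c_0|\bm e|-C|\delta'|\,.
\end{align*}
Both $\bm d$ and $\bm e$ are bounded, while $\delta^{2}$ and $|\delta'|$ are integrable. Integration completes the proof.
\end{proof}

\section{Dependence on the wave amplitude}\label{sec3}

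In this section all particles start at rest, $w_0=0$.

\subsection{Amplitude series and critical amplitude}

Writing $\zeta=\zeta_0\psi$, we find that the amplitude and the initial position enter only through one complex number,
\begin{equation}\label{volterra}
\psi=1+Z\,\Vo[\bar\psi^{\,n}]\,,\qquad Z=\lambda\,\bar\zeta_0^{\,n}/\zeta_0\,,
\end{equation}
where
\[
\Vo[\phi](u)=\int_{-\infty}^{u}(u-u')f(u')\phi(u')\,du'.
\]
Iteration generates a formal series
\begin{equation}\label{series}
w=\zeta_0\sum_{j,l\geq0}c_{jl}\,Z^{j}\bar Z^{l},\qquad c_{jl}\geq0\,.
\end{equation}
The series for $\psi(u)$ and $\dot\psi(u)$ also have nonnegative coefficients. This positivity ties convergence to the fate of the tip particles.

\begin{theorem}\label{thm:series}
There is a number $\lambda_c=mA_c/2$, with $0<\lambda_c<\infty$, such that:

(i) The series \eqref{series} converges absolutely if and only if $|Z|<\lambda_c$, and then gives the outgoing slope. In particular, for $A<A_c$ all particles with $|\zeta_0|\leq1$ are regular, and $\En$ is a convergent power series in $A$ for any two of them.

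(ii) For $A=A_c$, the tip trajectory $x_c$ exists for all $u$, but $\dot x_c\to\infty$. Every particle with $|\zeta_0|\leq1$ that is not a tip particle is regular.

(iii) For $A>A_c$, the tip particles reach infinity in finite proper time.
\end{theorem}

\begin{proof}
(i) Take first $Z=\lambda\geq0$. By monotone convergence, the sum $\tilde x(u)\in[1,\infty]$ of the series for $\psi$ is the smallest nonnegative solution of Eq.~\eqref{volterra}. It coincides with $x$ wherever $x$ exists, and the series for $w$ sums to $\lambda\int f\tilde x^{n}du$. Since $\tilde x$ is nondecreasing and $f>0$, this integral is finite exactly when $x$ is regular.

The regular values of $\lambda$ thus form an interval containing $0$. It is open in $[0,\infty)$ by Lemma~\ref{lem:basic}(i) and bounded by Lemma~\ref{lem:basic}(iii), so it has the form $[0,\lambda_c)$. For complex $Z$, the series of absolute values is the one just considered, with $\lambda=|Z|$. Absolute convergence allows us to substitute the series into Eq.~\eqref{volterra}.

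(ii) Suppose that $x$ blows up at a finite $u$ for some $\lambda$. For nearby $\lambda$, the solution is very large shortly before that time, and blows up by Lemma~\ref{lem:basic}(iii). Blow-up is therefore an open condition and cannot occur at $\lambda_c$. Since $x_c$ is not regular, $\dot x_c\to\infty$.

Particles with $|\zeta_0|<1$ are covered by (i). If $|\zeta_0|=1$ and $\zeta_0^{m}\neq1$, then $|Z|=\lambda_c$ but $Z\neq\lambda_c$. The terms $Z$ and $Z\bar Z$ occur with positive coefficients in both $\psi(0)$ and $\dot\psi(0)$, and have different phases. Hence, for some $\rho<1$,
\[
|\psi(0)|\leq\rho x_c(0)\,,\qquad|\dot\psi(0)|\leq\rho\dot x_c(0)\,.
\]
Let $\hat x$ be the real solution with these upper bounds as its data at $u=0$. The function $\rho x_c$ is a supersolution, so $|\psi|\leq\hat x\leq\rho x_c$ for $u\geq0$. If $\hat x$ had unbounded slope, Lemma~\ref{lem:runaway} would give $\hat x/x_c\to1$. Thus $\hat x$, and with it $\psi$, grows at most linearly.

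(iii) If $x$ existed for all $u$ with $\lambda>\lambda_c$, its slope would be unbounded. Lemma~\ref{lem:runaway} would give $(x/x_c)^{n-1}\to\lambda_c/\lambda<1$, contradicting $x\geq x_c$. Finally, proper time is an affine function of $u$.
\end{proof}

\subsection{Coefficients of the quartic law}

Let $F_1=\Vo[1]$ and define
\begin{align*}
I_0&=\int f\,du\,,&I_1&=\int fF_1\,du\,,\\
I_2&=\int f\,\Vo[F_1]\,du\,,&I_3&=\int fF_1^{2}\,du\,.
\end{align*}
Substituting $\psi=1+ZF_1+n|Z|^{2}\Vo[F_1]+O(|Z|^{3})$ into $w=\zeta_0Z\int f\bar\psi^{\,n}du$, we obtain
\begin{align}
w=\zeta_0Z\Big[&I_0+nI_1\bar Z+n^{2}I_2|Z|^{2}\nonumber\\
&+\tfrac12n(n-1)I_3\bar Z^{2}+O(|Z|^{3})\Big].\label{third}
\end{align}
This determines the quartic law for every pair of particles initially at rest.

The fits of Ref.~\cite{carneiro} refer to a tip particle and a neighbor at $\zeta_0=e^{i\varphi}$, with $\varphi=0.01$. The neighbor has $Z=\lambda e^{-im\varphi}$. Its slope is $w+i\varphi w_\perp+O(\varphi^{2})$, where $w$ is the slope of the tip particle and, by Eq.~\eqref{third},
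\begin{align}
w_\perp=-n\lambda\Big\{&I_0-I_1\lambda+\big[n^{2}I_2\nonumber\\
&-\tfrac12(n-1)(n+2)I_3\big]\lambda^{2}+O(\lambda^{3})\Big\}.\label{wperp}
\end{align}
Equations~\eqref{energy} and \eqref{Krel} give, at fixed $A<A_c$ and up to terms $O(\varphi^{4})$,
\begin{equation}\label{neighbors}
\En=\frac{\varphi^{2}w_\perp^{2}}{4}\,,\qquad
K_{\rm rel}=\frac{\varphi^{2}w_\perp^{2}}{4\,(1+w^{2}/4)^{2}}\,.
\end{equation}

\begin{theorem}\label{thm:quartic}
For $f=e^{-u^{2}}$, and to leading order in $\varphi$, the Taylor coefficients in Eq.~\eqref{fit} are
\begin{align}
c&=\frac{\pi}{16}\,m^{2}(m-1)^{2}\varphi^{2},\nonumber\\
b&=-\frac{m}{\sqrt2}\,c\,,\qquad a=-\frac{m^{2}}{4}\,\Gamma_m\,c\,,\label{abc}
\end{align}
where
\[
\Gamma_m=\frac{\pi}{6}(2n^{2}+n+1)-\frac{\sqrt3}{4}(n^{2}-n+2)-\frac12\,.
\]
In particular $a<0$, and $a\sim-\frac{\pi}{64}\big(\frac{\pi}{3}-\frac{\sqrt3}{4}\big)m^{8}\varphi^{2}$ as $m\to\infty$.
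\end{theorem}

\begin{proof}
We have $I_0=\sqrt\pi$. Let $u_1,u_2,u_3$ be independent random variables with density $f/\sqrt\pi$, so that their differences are standard normal. Then
\begin{align*}
I_1&=\pi\,\langle(u_1-u_2)_+\rangle\,,\\
I_2&=\pi^{3/2}\langle(u_1-u_2)_+(u_2-u_3)_+\rangle\,,\\
I_3&=\pi^{3/2}\langle(u_1-u_2)_+(u_1-u_3)_+\rangle\,.
\end{align*}
For two standard normal variables with correlation $\cos\alpha$, integration in polar coordinates shows that the product of their positive parts has mean $[\sin\alpha+(\pi-\alpha)\cos\alpha]/2\pi$. Here $\alpha=2\pi/3$ for $I_2$ and $\alpha=\pi/3$ for $I_3$. Hence
\[
\frac{I_1}{I_0}=\frac1{\sqrt2}\,,\quad
\frac{I_2}{I_0}=\frac{\sqrt3}{4}-\frac{\pi}{12}\,,\quad
\frac{I_3}{I_0}=\frac{\sqrt3}{4}+\frac{\pi}{6}\,.
\]
Inserting Eq.~\eqref{wperp} and $w=\sqrt\pi\lambda+O(\lambda^{2})$ into Eq.~\eqref{neighbors} yields
\[
K_{\rm rel}=\frac{\pi}{4}\varphi^{2}n^{2}\lambda^{2}\big[1-\sqrt2\,\lambda-\Gamma_m\lambda^{2}+O(\lambda^{3})\big],
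\]
and $\lambda=mA/2$ gives Eq.~\eqref{abc}.
\end{proof}

Table~\ref{tab} compares Eq.~\eqref{abc} with the published fits. With no adjustable parameter, the three coefficients agree within $2\%$ for $m=3$, and within about $20\%$ for $m=7$. Exact agreement is not expected, because the fits cover a finite range of amplitudes and include a common initial slope $w_0=-0.0005$.

\begin{table}[t]
\caption{Equation~\eqref{abc} evaluated at $\varphi=0.01$. The numbers in parentheses are the fits reported in Ref.~\cite{carneiro}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
$m$&$10^{3}c$&$-10^{3}b$&$-a$\\
\hline
3&0.707 (0.701)&1.50 (1.48)&0.00561 (0.00553)\\
4&2.83 (2.78)&8.00 (7.78)&0.0854 (0.0857)\\
5&7.85 (7.67)&27.8 (26.4)&0.629 (0.657)\\
6&17.7 (17.1)&75.0 (68.6)&3.07 (3.41)\\
7&34.6 (33.2)&171 (145)&11.5 (13.8)\\
\end{tabular}
\end{ruledtabular}
\end{table}

Reference~\cite{carneiro} estimated a growth $m^{4}$ for the longitudinal part of $a$. For this pair, however, the longitudinal velocities differ only at order $\varphi^{2}$. The observed growth, and the negative sign, come mainly from the transverse term in Eq.~\eqref{wperp}.

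\subsection{Gaussian pulses with large $m$}

Equation~\eqref{abc} suggests that the natural expansion parameter is $m^{2}A$. With this parameter fixed, the Gaussian problem becomes solvable as $m\to\infty$. Put
\begin{equation}
N=m-2\,,\qquad\nu=N\lambda=\tfrac12m(m-2)A\,.
\end{equation}

\begin{theorem}\label{thm:large}
For $f=e^{-u^{2}}$, the product $m(m-2)A_c$ is nonincreasing in $m$ and tends to $4/e$. In particular, for every $m\geq3$,
\begin{equation}\label{bound}
A_c\geq\frac{4}{e\,m(m-2)}\,.
\end{equation}
For fixed $\nu<2/e$, the slope of the tip particle satisfies
\begin{equation}\label{tree}
\lim_{m\to\infty}Nw=2\sqrt\pi\sum_{j=1}^{\infty}\frac{j^{\,j-1/2}}{j!}\Big(\frac{\nu}{2}\Big)^{j}.
\end{equation}
\end{theorem}

\begin{proof}
Let $\Phi$ solve $\ddot\Phi=\nu e^{-u^{2}}e^{\Phi}$, with $\Phi=\dot\Phi=0$ at $u=-\infty$. Set $\ell=\ln(2/\nu)$ and $Y=\Phi-u^{2}-\ell$. The equation becomes autonomous, $\ddot Y=2e^{Y}-2$, and the initial conditions fix its first integral:
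\[
\tfrac14\dot Y^{2}=e^{Y}-Y-\ell\,.
\]
The minimum of $e^{Y}-Y$ is $1$. If $\nu>2/e$, there is no turning point and $\Phi$ blows up at a finite $u$.

If $\nu<2/e$, then $T=e^{Y}$ stays below a constant smaller than $1$. The variable $\tau=-\dot Y/2$ runs over the real line, with $\dot\tau=1-T$ and $Te^{-T}=\frac{\nu}{2}e^{-\tau^{2}}$. For $Te^{-T}=\chi$, Lagrange inversion gives $T/(1-T)=\sum_{j\geq1}j^{j}\chi^{j}/j!$~\cite{corless}. Thus
\[
\dot\Phi(+\infty)=2\int T\,du=2\int\frac{T}{1-T}\,d\tau
\]
equals the right-hand side of Eq.~\eqref{tree}.

Now let $x_N$ solve Eq.~\eqref{tip} at fixed $\nu$. By concavity of the logarithm, $N\ln x_N$ is a subsolution of the equation for $\Phi$, so $x_N\leq e^{\Phi/N}$. For $\nu<2/e$ it follows that
\[
Nw=\nu\int fx_N^{N+1}du\leq\nu\int fe^{2\Phi}du<\infty\,,
\]
which proves Eq.~\eqref{bound}. The function $N(x_N-1)$ obeys the equation for $\Phi$ with $e^{\Phi}$ replaced by $(1+\Phi/N)^{N+1}$. It therefore converges to $\Phi$ wherever $\Phi$ exists, and dominated convergence gives Eq.~\eqref{tree}.

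For $\nu>2/e$, the function $\hat x=x_N^{N}$ converges to $e^{\Phi}$ before the blow-up of $\Phi$. It satisfies $\ddot{\hat x}\geq\nu f\hat x^{2}$ for every $N$, so Lemma~\ref{lem:basic}(iii) forces it to blow up when $N$ is large. Hence $N\lambda_c\to2/e$.

Finally, if $N<N'$, concavity shows that $x_N^{N/N'}$ is a subsolution of the equation for $x_{N'}$. Thus $x_N$ exists for all $u$ whenever $x_{N'}$ does, and monotonicity follows from Theorem~\ref{thm:series}.
\end{proof}

The range of amplitudes in which a polynomial can describe the whole ring therefore shrinks as $m^{-2}$.

\section{Memory effect near the critical amplitude}\label{sec4}

We return to fixed $m$ and a general pulse, and allow nonzero initial velocities.

\subsection{Critical scaling and amplitudes of vanishing memory}

Define
\begin{equation}
\mu=\sqrt n-1=\sqrt{m-1}-1\,.
\end{equation}
For small $\epsilon>0$, let $\Omega(\epsilon)$ be the value of $\dot g$ at the late time where $f=\epsilon^{\sqrt n+1}$. For the Gaussian,
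\begin{equation}
\Omega(\epsilon)=2\sqrt{(\sqrt n+1)\ln(1/\epsilon)}\,,
\end{equation}
while $\Omega\to2$ for the P\"oschl--Teller pulse. In general $\Omega$ is bounded below and grows at most as a power of $\ln(1/\epsilon)$.

\begin{theorem}\label{thm:critical}
There are a neighborhood $\mathcal U\subset\mathbb C^{2}$ of $(\zeta_0,w_0)=(1,0)$ and a smooth function $A_*$ on $\mathcal U$, with $A_*(1,0)=A_c$, having the following property. For each initial datum in $\mathcal U$, the trajectory is regular when $\epsilon=1-A/A_*$ is small and positive, and
\begin{equation}\label{wcrit}
w=C\,\epsilon^{-1/\mu}\,\Omega(\epsilon)^{1/2}\,[1+o(1)]
\end{equation}
as $\epsilon\to0^{+}$. The constant $C>0$ depends on the datum, on $m$ and on $f$. Relative to any particle that is regular at $A=A_*$,
\begin{equation}\label{Ecrit}
\En\sim\tfrac14C^{2}\,\epsilon^{-2/(\sqrt{m-1}-1)}\,\Omega(\epsilon)\,.
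\end{equation}
\end{theorem}

By Theorem~\ref{thm:series}(ii), Eq.~\eqref{Ecrit} applies to a tip particle paired with any particle at rest in the closed unit disk, other than a tip particle. Two distinct tip particles obey the same law with another constant, since their slopes differ by a fixed phase. For all these pairs the radius of convergence of $\En(A)$ is exactly $A_c$. The exponent is $2+2\sqrt2$, $1+\sqrt3$ and $2$ for $m=3$, $4$ and $5$.

Tangential neighbors, for which $\varphi\to0$ is taken first, behave very differently. Their separation is $i\varphi\eta(u)$ to first order, where
\begin{equation}\label{jacobi}
\ddot\eta=-n\lambda fx^{n-1}\eta\,,\quad\eta(-\infty)=1\,,\quad\dot\eta(-\infty)=0\,.
\end{equation}
The coefficient in Eq.~\eqref{neighbors} is $w_\perp=\dot\eta(+\infty)$.

\begin{theorem}\label{thm:cascade}
There are constants $C_\perp>0$ and $\phi_0$ such that, as $\epsilon=1-A/A_c\to0^{+}$,
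\begin{equation}\label{osc}
w_\perp=C_\perp\Omega^{1/2}\Big[\cos\Big(\frac{\sqrt n}{\mu}\ln\frac1\epsilon+\phi_0\Big)+o(1)\Big].
\end{equation}
The zeros of $w_\perp$ in $(0,A_c)$ are simple and form an infinite sequence $A_1<A_2<\cdots$, with
\begin{equation}\label{ratio}
\lim_{j\to\infty}\frac{A_c-A_{j+1}}{A_c-A_j}=\exp\Big[-\pi\Big(1-\frac1{\sqrt{m-1}}\Big)\Big].
\end{equation}
At $A=A_j$ the final separation $\eta(+\infty)$ is nonzero, and its sign alternates with $j$.
\end{theorem}

The limit is $e^{-\pi/2}$ for $m=5$, and about $0.40$ for $m=3$. At each $A_j$ the two neighbors end at relative rest, so only displacement memory remains. The integrated tidal field $n\lambda\int fx^{n-1}du$ is positive there. The weak-field relation between this integral and the energy~\cite{carneiro} therefore does not extend to these amplitudes.

The zeros also persist at finite separation. The particles starting at $e^{\pm i\varphi}$ have complex conjugate slopes, and $\im w/\varphi$ is a smooth function equal to $w_\perp$ at $\varphi=0$. By the implicit function theorem, for each $j$ and all sufficiently small $\varphi$, this pair has $\En=0$ exactly at an amplitude close to $A_j$.

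\subsection{Origin of the critical scaling}

We now prove Theorem~\ref{thm:critical}. A nearly critical particle follows $x_c$ for a long time, departs from it along one unstable direction, and then leaves the wave along a universal orbit.

\emph{Step 1: equation relative to $x_c$.} Set
\begin{align*}
P&=\dot x_c/x_c\,,&\theta&=\lambda_cfx_c^{n-1}/P^{2},\\
\sigma&=\ln x_c\,,&\Theta&=\sigma+\tfrac12\ln P\,.
\end{align*}
From now on a prime denotes $d/d\sigma$. Since $\theta=q/p^{2}$ and $d\sigma=p\,ds$, Lemma~\ref{lem:runaway} gives
\begin{equation}\label{theta}
\theta\to1\,,\qquad\theta-1\in L^{2},\qquad\theta'\in L^{1}
\end{equation}
near $\sigma=\infty$. The equation for $x_c$ gives $(\ln P)'=\theta-1$, so $\Theta'=(1+\theta)/2\to1$.

With $\beta=(\lambda/\lambda_c)^{1/(n-1)}$, the function $\beta\zeta$ solves Eq.~\eqref{geo} with $\lambda_c$ in place of $\lambda$. The ratio $r=\beta\zeta/x_c$ then obeys
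\begin{equation}\label{req}
r''+(1+\theta)r'=\theta\,(\bar r^{\,n}-r)\,.
\end{equation}
The amplitude now appears only in the initial data, and the critical trajectory is $r=1$.

\emph{Step 2: the unstable mode.} We use Levinson's theorem~\cite[Chap.~3, Theorem~8.1]{coddington} in the following form. Let a matrix $B(\sigma)$, with $B'\in L^{1}$, tend to a matrix with distinct eigenvalues and eigenvectors $\bm b_j$. Suppose that the real part of each difference of eigenvalues $k_j(\sigma)$ of $B(\sigma)$ is either identically zero or bounded away from zero. Then $\bm y'=B\bm y$ has solutions $[\bm b_j+o(1)]\exp\int k_j\,d\sigma$.

Let $h=\partial_\beta r$ at $(\zeta_0,w_0,\beta)=(1,0,1)$. It satisfies
\[
h''+(1+\theta)h'=(n-1)\theta h\,.
\]
Equivalently, $d(x_c^{2}\dot h)/du=(n-1)\lambda_cfx_c^{n+1}h$, with $h=1$ and $\dot h=0$ at $u=-\infty$. Hence $h$ is increasing. One characteristic root tends to $-1-\sqrt n$, and the other is
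\[
\mu+\tfrac12\mu(\theta-1)+O\big((\theta-1)^{2}\big)=\mu\Theta'+O\big((\theta-1)^{2}\big).
\]
Since $h\geq1$, it contains the growing solution. By Eq.~\eqref{theta},
\begin{equation}\label{hasym}
h\sim C_0\,e^{\mu\Theta},\qquad k\equiv h'/h\to\mu\,,
\end{equation}
with $C_0>0$.

\emph{Step 3: the critical surface.} Write $r=1+r_1+ir_2$, and introduce
\[
\Pi=r_1'-kr_1\,,\qquad\xi=r_1+\chi\Pi\,,\qquad\bm z=(\Pi,r_2,r_2')\,.
\]
Here $\chi$ is the solution of $\chi'=(1+\theta+2k)\chi-1$ that is bounded at infinity, where it tends to $1/(2\sqrt n)$. In these variables, the linear part of Eq.~\eqref{req} is
\begin{gather*}
\xi'=k\xi\,,\qquad\Pi'=-(1+\theta+k)\Pi\,,\\
r_2''+(1+\theta)r_2'+(n+1)\theta r_2=0\,.
\end{gather*}
The full equation for $\bm Y=(\xi,\bm z)$ thus reads
\begin{equation}\label{split}
\xi'=k\xi+\mathcal N_1(\sigma,\bm Y)\,,\quad\bm z'=D\bm z+\mathcal N_2(\sigma,\bm Y)\,.
\end{equation}
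The $\mathcal N_i$ are polynomials in $\bm Y$ that start at second order, with coefficients converging as $\sigma\to\infty$. The matrix $D(\sigma)$ tends to a matrix with eigenvalues $-1-\sqrt n$ and $-1\pm i\sqrt n$. We can therefore choose a scalar product and a large $\sigma_0$ such that
\[
\bm z\cdot D\bm z\leq-\tfrac34|\bm z|^{2},\qquad k\geq\tfrac12\mu\qquad(\sigma\geq\sigma_0)\,.
\]
We use the norm $|\bm Y|=\max(|\xi|,|\bm z|)$.

The stable manifold theorem for systems with an exponential dichotomy~\cite{hale} provides a smooth function $\Psi$, with $\Psi(0)=0$ and $d\Psi(0)=0$. Small solutions with $\xi(\sigma_0)=\Psi(\bm z(\sigma_0))$ satisfy
\begin{equation}\label{decay}
|\bm Y(\sigma)|\leq C|\bm z(\sigma_0)|\,e^{-(\sigma-\sigma_0)/2}.
\end{equation}
The value $\bm Y(\sigma_0)$ is a smooth function of $(\zeta_0,w_0,\beta)$. It vanishes at $(1,0,1)$, where $\partial_\beta\bm Y=(h(\sigma_0),\bm 0)$. By the implicit function theorem, there is a smooth $\beta_*(\zeta_0,w_0)$ for which the solution, denoted by $\bm Y_*$, lies on the stable manifold. We define $A_*=A_c\beta_*^{\,n-1}$.

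Choose $\rho>0$ so that the $\mathcal N_i$ have Lipschitz constants at most $\frac14\min(\mu,1)$ on $|\bm Y|\leq2\rho$. Take $\mathcal U$ small enough that $|\bm Y_*|\leq\rho$ for $\sigma\geq\sigma_0$, and that $\partial_\beta\bm Y(\sigma_0)$ at $\beta_*$ lies in the cone $|\bm z|<\xi$.

\emph{Step 4: departure from the critical surface.} Fix a datum in $\mathcal U$, let $A=A_*(1-\epsilon)$, and write
\[
\bm\Delta=\bm Y_*-\bm Y=(\Delta_\xi,\bm\Delta_z)\,.
\]
At each fixed $\sigma$, the quotient $\bm\Delta/\epsilon$ converges as $\epsilon\to0$. At $\sigma_0$ its limit lies in the cone $|\bm\Delta_z|<\Delta_\xi$.

As long as $\Delta_\xi\leq\rho$, this cone is invariant. Indeed, Eq.~\eqref{split} gives $\Delta_\xi'\geq\frac14\mu\Delta_\xi$ in the closed cone, and $|\bm\Delta_z|'<0$ on its boundary. Taylor expansion of $\mathcal N_1$ then yields
\[
(\ln\Delta_\xi)'=k+\frac{d\mathcal N_1(\sigma,\bm Y_*)\,\bm\Delta}{\Delta_\xi}+O(\Delta_\xi)\,.
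\]
By Eq.~\eqref{decay}, the middle term is $O(e^{-\sigma/2})$ uniformly in $\epsilon$. It converges pointwise as $\epsilon\to0$, so its integral converges by dominated convergence. The integral of the last term up to $\sigma$ is $O(\Delta_\xi(\sigma))$, because $\Delta_\xi$ grows exponentially. With Eq.~\eqref{hasym}, we find a constant $C_1>0$ such that
\begin{equation}\label{depart}
\Delta_\xi(\sigma)=C_1\epsilon\,e^{\mu\Theta(\sigma)}\exp\big[o(1)+O(\Delta_\xi(\sigma))\big]
\end{equation}
as $\epsilon\to0$ and $\sigma\to\infty$, as long as $\Delta_\xi\leq\rho$.

Define the departure time $\sigma_\epsilon$ by
\begin{equation}\label{exit}
C_1\epsilon\,e^{\mu\Theta(\sigma_\epsilon)}=1\,.
\end{equation}
Since $\Theta'\to1$, Eq.~\eqref{depart} shows that $\Delta_\xi$ does not reach $\rho$ before $\sigma_\epsilon-\tau_0$, for some fixed $\tau_0$. The translates $\bm Y(\sigma_\epsilon+\tau)$ are therefore bounded on $\tau\leq-\tau_0$. Any limit of them, as $\epsilon\to0$, solves Eq.~\eqref{req} with $\theta=1$ and satisfies
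\[
\xi=-e^{\mu\tau}\,[1+O(e^{\mu\tau})]\,,\qquad|\bm z|\leq|\xi|\,.
\]
It lies on the unstable manifold of $r=1$. This manifold is one-dimensional, and it is real because the real solutions form an invariant set containing the unstable direction. The limit is thus the unique solution $r_\infty$ of Eq.~\eqref{auto} with
\begin{equation}
r_\infty(\tau)=1-e^{\mu\tau}+o(e^{\mu\tau})\,,\qquad\tau\to-\infty\,.
\end{equation}

To follow it forward, put $X=e^{\tau}r_\infty$, which solves
\begin{equation}\label{Xeq}
\frac{d^{2}X}{d\tau^{2}}=e^{-(n-1)\tau}X^{n}.
\end{equation}
The function $X$ is positive and increasing at early times, and remains so by convexity. Equation~\eqref{auto} shows that $e^{2\tau}dr_\infty/d\tau$ decreases while $0<r_\infty<1$. Hence $r_\infty$ decreases for all $\tau$ and tends to the equilibrium $0$. Both characteristic roots there equal $-1$, so $r_\infty=O(e^{-3\tau/4})$ and $d^{2}X/d\tau^{2}=e^{\tau}r_\infty^{n}=O(e^{-\tau/2})$. Therefore $X$ has a finite final slope $S_n>0$, which depends only on $n$.

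By continuous dependence, $r(\sigma_\epsilon+\tau)\to r_\infty(\tau)$ in $C^{1}$ on every bounded interval.

\emph{Step 5: exit from the wave.} Let $u_\epsilon$, $P_\epsilon$ and $\theta_\epsilon$ be the values at $\sigma_\epsilon$. For $\tau\geq0$, set
\[
X_\epsilon(\tau)=\frac{\beta\,\zeta(u_\epsilon+\tau/P_\epsilon)}{x_c(u_\epsilon)}\,,\quad
f_\epsilon(\tau)=\theta_\epsilon\frac{f(u_\epsilon+\tau/P_\epsilon)}{f(u_\epsilon)}\,.
\]
Then $d^{2}X_\epsilon/d\tau^{2}=f_\epsilon\bar X_\epsilon^{\,n}$. The data at $\tau=0$ are $r$ and $r+r'$, evaluated at $\sigma_\epsilon$, and they converge to those of $X$.

Since $P/\omega\to1$ and $\delta\to0$, we have $f_\epsilon\to e^{-(n-1)\tau}$ pointwise. Convexity of $g$ gives the uniform bound $f_\epsilon\leq2e^{-(n-1)\tau/2}$. Lemma~\ref{lem:basic}(i) now shows that $X_\epsilon$ is regular and that its final slope tends to $S_n$. Thus
\[
\beta w=\dot x_c(u_\epsilon)\,[S_n+o(1)]\,.
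\]
By the definition of $\Theta$ and Eq.~\eqref{exit},
\[
\dot x_c(u_\epsilon)=P_\epsilon^{1/2}e^{\Theta(\sigma_\epsilon)}=P_\epsilon^{1/2}(C_1\epsilon)^{-1/\mu}.
\]

It remains to identify $P_\epsilon$. We have $d\ln\omega/ds=\delta=O(1/s)$, so $\ln\omega=O(\ln s)$. Together with $p,q\to1$, this gives $\Theta=s+O(\ln s)$. Hence $s(u_\epsilon)$ differs from $\mu^{-1}\ln(1/\epsilon)$ by $O(\ln\ln(1/\epsilon))$, and over this interval $\ln\omega$ changes by $o(1)$. At $s=\mu^{-1}\ln(1/\epsilon)$ we have $f=\epsilon^{\sqrt n+1}$, so
\begin{equation}\label{POmega}
P_\epsilon\sim\frac{\Omega(\epsilon)}{n-1}\,.
\end{equation}
This proves Eq.~\eqref{wcrit}, and Eq.~\eqref{Ecrit} follows from Eq.~\eqref{energy}.\hfill$\square$

\subsection{Origin of the geometric sequence}

We now prove Theorem~\ref{thm:cascade}. In vacuum, radial stretching is accompanied by tangential focusing of equal strength. Neighbors therefore oscillate about the tip particle for as long as it follows $x_c$. This is the counterpart, for a decaying pulse, of the channel oscillations of Ref.~\cite{podolsky1998}.

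For the tip particle, $\bm Y_*=0$ and $r$ is real. Equation~\eqref{jacobi} becomes
\begin{equation}\label{etaeq}
\eta''+(\theta-1)\eta'+n\theta\eta=n\theta\,(1-r^{n-1})\,\eta\,.
\end{equation}
The characteristic roots of the left-hand side are
\[
-\tfrac12(\ln P)'\pm i\sqrt n\,\Theta'+O\big((\theta-1)^{2}\big).
\]
By Levinson's theorem, the homogeneous equation has a solution $\eta_*$ with
\[
(\eta_*,\eta_*')=P^{-1/2}e^{i\sqrt n\,\Theta}\,\big[(1,i\sqrt n)+o(1)\big].
\]

Write $(\eta,\eta')=\re[\alpha(\sigma)(\eta_*,\eta_*')]$ with complex $\alpha$. The real fundamental matrix formed from $\eta_*$, multiplied by $P^{1/2}$, is bounded and has a bounded inverse. Variation of constants therefore gives $|\alpha'|\leq C|1-r|\,|\alpha|$. As $\epsilon\to0$, the value $\alpha(\sigma_0)$ tends to some $\alpha_0$, which is nonzero because the solution of Eq.~\eqref{jacobi} at $\lambda_c$ is nontrivial. By Step~4, $|1-r|\leq C\Delta_\xi$, and its integral up to $\sigma_\epsilon+\tau$ is $O(e^{\mu\tau})$. Hence
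\begin{equation}\label{alpha}
\alpha(\sigma_\epsilon+\tau)=\alpha_0+o(1)+O(e^{\mu\tau})\,,\qquad\tau\leq-\tau_0\,.
\end{equation}

Let $\Xi$ be the solution of $d^{2}\Xi/d\tau^{2}=-nr_\infty^{n-1}\Xi$ that is asymptotic to $e^{i\sqrt n\tau}$ as $\tau\to-\infty$. It exists and is unique because $1-r_\infty$ decays exponentially there. As $\tau\to+\infty$, we have $\Xi=\Xi_0+\Xi_1\tau+o(1)$, and conservation of the Wronskian gives
\begin{equation}\label{wronskian}
\im(\bar\Xi_0\,\Xi_1)=\sqrt n\,.
\end{equation}
Define, using Eq.~\eqref{exit},
\[
\phi_\epsilon=\sqrt n\,\Theta(\sigma_\epsilon)=\frac{\sqrt n}{\mu}\ln\frac{1}{C_1\epsilon}\,.
\]
Along any sequence $\epsilon\to0$ on which $e^{i\phi_\epsilon}$ converges, the functions $P_\epsilon^{1/2}\eta(\sigma_\epsilon+\tau)$ have a subsequence converging to a solution of the equation for $\Xi$. Equation~\eqref{alpha} identifies this solution by its behavior at $-\infty$. Consequently,
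\[
P_\epsilon^{1/2}\eta(\sigma_\epsilon+\tau)-\re\big[\alpha_0e^{i\phi_\epsilon}\Xi(\tau)\big]\to0
\]
in $C^{1}$ on bounded intervals.

After $u_\epsilon$, in the time variable of Step~5, $\eta$ obeys a linear equation with potential $nf_\epsilon X_\epsilon^{n-1}$. This potential converges to $nr_\infty^{n-1}$ under a uniform exponential bound, so the outgoing lines converge as in Lemma~\ref{lem:basic}(i). We obtain
\begin{equation}\label{wperpasym}
w_\perp=P_\epsilon^{1/2}\big\{\re[\alpha_0\Xi_1e^{i\phi_\epsilon}]+o(1)\big\}
\end{equation}
and, whenever $w_\perp=0$,
\begin{equation}\label{etainf}
\eta(+\infty)=P_\epsilon^{-1/2}\big\{\re[\alpha_0\Xi_0e^{i\phi_\epsilon}]+o(1)\big\}.
\end{equation}
Since $\Xi_1\neq0$, Eqs.~\eqref{POmega} and \eqref{wperpasym} prove Eq.~\eqref{osc}.

To count the zeros, let $W=n\lambda fx^{n-1}$, so that $\partial_\lambda W>0$ by Theorem~\ref{thm:series}. Equation~\eqref{jacobi} implies
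\[
\frac{d}{du}\big(\eta\,\partial_\lambda\dot\eta-\dot\eta\,\partial_\lambda\eta\big)=-\eta^{2}\,\partial_\lambda W\,.
\]
At a zero of $w_\perp$, integration gives
\begin{equation}\label{sturm}
\eta(+\infty)\,\partial_\lambda w_\perp=-\int\eta^{2}\,\partial_\lambda W\,du<0\,.
\end{equation}
Thus every zero is simple, and $\eta(+\infty)$ is nonzero there, with opposite signs at consecutive zeros. By Eq.~\eqref{wperp} the zeros do not accumulate at $A=0$, so they can accumulate only at $A_c$.

By Eq.~\eqref{osc}, the zeros close to $A_c$ lie within $o(1)$, in the variable $\phi_\epsilon$, of the zeros of the cosine. A small window around each zero of the cosine contains at least one of them, since $w_\perp$ changes sign. By Eqs.~\eqref{wronskian} and \eqref{etainf}, $\eta(+\infty)$ has the same sign at all zeros in one window, so there is exactly one. Consecutive values of $\phi_\epsilon$ therefore differ by $\pi+o(1)$, which is Eq.~\eqref{ratio}.\hfill$\square$

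\section{Conclusions}\label{conc}

We have determined how the energy memory of a polynomial pp-wave depends on the amplitude, from the weak-field regime to the threshold of escape. The quartic law of Ref.~\cite{carneiro} consists of the first three terms of a convergent series. Their closed forms account for the signs and sizes of the published fits. For Gaussian pulses the threshold falls as $4/(em^{2})$, and in the same limit the series for the tip particle is known to all orders.

Near the threshold, the memory is governed by a single runaway trajectory. Its unstable mode grows at the rate $\sqrt{m-1}-1$, which fixes the divergence of the energy. Its tangential mode oscillates at the frequency $\sqrt{m-1}$, and the ratio of the two rates fixes the spacing of the amplitudes with vanishing memory. The pulse shape enters only through constants and the slowly varying factor $\Omega$. The exponent, or the limiting ratio, thus determines $m$ without knowledge of the profile. A geometric sequence produced by oscillation in a logarithmic variable is familiar from the Efimov effect~\cite{efimov}, and it differs from the evenly spaced or quadratically growing amplitudes typical of displacement memory in plane waves~\cite{zhang2024,zhao2026}.

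Since $A$ appears in the combination $A\Lambda^{2}R^{m-2}$, every nonzero amplitude is critical for a sufficiently large ring. This reflects the unbounded transverse growth of the profile. Our statements concern test particles in these exact geometries, and we make no claim about astrophysical waves.

Several questions remain open. The constants $C$, $C_\perp$ and $\phi_0$, and $A_c$ at finite $m$, have not been found in closed form. Theorem~\ref{thm:critical} describes the critical surface only near the tip data, and its global shape may be intricate in view of the chaos found in long pulses~\cite{podolsky1999}. Our proofs also rely on a positive profile with a regular tail, so pulses that change sign or end abruptly require a separate analysis.

\section*{Data Availability}

No data were generated and no numerical integration was performed. Table~\ref{tab} evaluates Eq.~\eqref{abc} and quotes Ref.~\cite{carneiro}.

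\end{document}
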